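# Ballistic energy transport outlives spin transport in truncated U(1) lattice gauge theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded electric field turns one-dimensional U(1) lattice gauge theory into an XX chain with a constraint of radius $R$. Simulations have indicated that both energy and spin spread faster than diffusively in this chain. Here we prove transport theorems for it, at infinite temperature and in infinite volume. For large $R$, energy is ballistic, with a semicircular profile, up to times $R^{2+c/\log\log R}$. Spin is ballistic only up to times of order $R^2$, within logarithms. For every $R$ its mean square displacement is bounded for all time, so the spin Drude weight vanishes. Energy therefore stays ballistic parametrically longer than the chain stays free. The proof combines a positive commutator with a cancellation, repeated over many scales, between spacelike separated encounters with the cutoff.

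*Introduction—* Transport in a non-integrable chain is usually diffusive, and most evidence for exceptions is numerical. Bhakuni *et al.* [1] recently found such evidence in constrained XX chains obtained from U(1) quantum link models. These chains have random-matrix level statistics, yet energy spreads ballistically on 27 sites for $R=2,4,6$. In longer chains with $R=2$ it turns superdiffusive after $t\approx25$, while spin correlations keep ballistic fronts. Related studies address the PXP model [2,3], which is the case $R=1$, and slow dynamics in U(1) theories [4].

Existing analytical results do not cover these observations. Known mechanisms for superdiffusion in chaotic systems use nodal interactions [5] or discrete time [6]. Rigorous truncation bounds compare the theory with its untruncated version for times linear in the cutoff [7]. Sharper estimates rely on the electric energy [8], which is absent here.

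In this work we prove that ballistic energy transport survives the thermodynamic limit and lasts much longer than $R^2$. We also show that ballistic spin transport cannot last beyond a time of order $R^2$. This reverses the ordering of the two quantities suggested in Ref. [1]. It also shows that the energy result cannot come from approximating the dynamics by the free chain.

*Height representation of the constrained XX model—* We take the model of Ref. [1] with unit hopping, zero mass and zero electric coupling. It is also known as the truncated Schwinger model [9]. Write $\sigma^z_x=h_{x+1}-h_x$. With a suitable additive constant, the constraint $\bar P$ becomes

$$h_x\in\{1,\dots,n\},\qquad n=2R+2 .$$

The Hamiltonian is

$$H=\bar PH_0\bar P=-\sum_x(u_x+u_x^\dagger),\qquad u_x=\bar P\sigma^+_{x-1}\sigma^-_x\bar P, \tag{1}$$

where $H_0$ is the free XX chain. The operator $u_x$ raises $h_x$ by 2 when this is allowed.

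Put $\theta=\pi/(n+1)$, $\lambda=2\cos\theta$ and $\varphi_h=\sqrt{2/(n+1)}\,\sin\theta h$. In the infinite-volume, infinite-temperature state $\tau$, a path on $[x,y]$ has probability

$$\varphi_{h_x}\varphi_{h_y}\lambda^{-(y-x)} . \tag{2}$$

The heights thus form a reversible Markov chain. We have averaged over the two parities of $h_0$. They are exchanged by the symmetry $h\to n+1-h$, so this does not affect the correlators below.

Let $\mathcal A_I$ be the algebra of operators on paths over an interval $I$ that preserve both end heights. The state $\tau$ is a trace on these algebras. We write $\|O\|_r=\tau(|O|^r)^{1/r}$, and $\|O\|$ for the operator norm. The orthogonal projection onto $\mathcal A_I$ is a conditional expectation $\mathbb E_I$.

The cutoff acts only at *contacts*, where a hop is blocked. Let $B_x^+$ project onto $h_{x-1}=h_{x+1}=n$, let $B_x^-$ project onto $h_{x-1}=h_{x+1}=1$, and put $B_x=B_x^++B_x^-$. The contact density is

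$$\nu=\tau(B_x)=\frac{\tan^2\theta}{n+1}\asymp R^{-3}.$$

The spin current is, up to sign, $j_x=\dot h_x=2i(u_x-u_x^\dagger)$. We have $[u_y^\dagger,u_x]=0$ for $y\ne x$, and $[u_x^\dagger,u_x]=\frac12(\sigma^z_x-\sigma^z_{x-1})-B_x^++B_x^-$. Hence

$$\frac{dj_x}{dt}=\Pi_x-\Pi_{x-1}-4(B_x^+-B_x^-), \tag{3}$$

where $\Pi_x=2\sigma_x^z-2k_x$ and $k_x=[u_x,u_{x+1}]+\mathrm{H.c.}$ Each wall therefore exerts a force of fixed sign.

We also need the linear map defined on paths $\gamma,\gamma'$ by

$$|\gamma\rangle\langle\gamma'|\mapsto(-1)^{\sum_x(\gamma_x-\gamma'_x)/2}\,|\gamma'\rangle\langle\gamma| .$$

It reverses products, preserves $\tau$ and each $\mathcal A_I$, and sends $H$ to $-H$. It therefore commutes with time evolution and with each $\mathbb E_I$. We call operators *even* or *odd* according to their sign under this map. Functions of the heights are even, and odd operators have zero diagonal.

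Finally, let $O'_x$ be the translate of $O'$, and define the positive semidefinite form

$$\langle O,O'\rangle_q=\sum_xe^{iqx}\tau(O^\dagger O'_x),\qquad |O|_q^2=\langle O,O\rangle_q .$$

It is invariant under time evolution. Throughout, $c,C>0$ denote constants independent of $R$.

*Dynamical analysis: Energy transport—* In terms of Jordan–Wigner fermions $\psi_x$, define the odd densities

$$e^{(m)}_x=\bar P\,\big(i^{m+1}\psi_x^\dagger\psi_{x+m}+\mathrm{H.c.}\big)\,\bar P .$$

Here $e^{(0)}=0$, the energy density is $e^{(1)}$, and its current is $-e^{(2)}$. Set

$$C_E(x,t)=\chi^{-1}\tau\big(e_0^{(1)}e_x^{(1)}(t)\big),\qquad \Sigma_E(t)=\sum_xx^2C_E(x,t),$$

where $\chi=\tau[(e_0^{(1)})^2]$.

**Theorem 1.** *There is $c>0$ such that, with $t_E=R^{2+c/\log\log R}$,*

$$\Sigma_E(t)=t^2\,[1+o(1)]\qquad(R\to\infty) \tag{4}$$

*uniformly in $0<t\le t_E$. If also $t\to\infty$, then for every real $\kappa$,*

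$$\sum_xe^{i\kappa x/t}C_E(x,t)\longrightarrow\int_{-2}^2e^{i\kappa\zeta}\,\frac{\sqrt{4-\zeta^2}}{2\pi}\,d\zeta . \tag{5}$$

The starting point is the exact hierarchy

$$\dot e^{(m)}_x=e_x^{(m+1)}-e_{x-1}^{(m+1)}+e_{x+1}^{(m-1)}-e_x^{(m-1)}+F_x^{(m)} . \tag{6}$$

The first four terms are the projected free equation of motion. The remainder is $F^{(m)}_x=i\bar P\hat e(1-\bar P)H_0\bar P+\mathrm{H.c.}$, where $\hat e$ is the unprojected density. A hop can leave the strip only from a contact, and $\hat e$ must then bring that height back. Consequently

$$F_x^{(m)}=\sum_{y=x+1}^{x+m}(G_yB_y+\mathrm{H.c.}),\qquad G_y\in\mathcal A_{[x,x+m+1]},\quad\|G_y\|\le1 . \tag{7}$$

The direct estimate $|F^{(m)}|_q\le C_m\sqrt\nu$ controls only $t\ll R^{3/2}$. Using the light cone extends this to nearly $R^2$. To go further we need cancellations between contacts, which the next result provides.

Put $T=R^2$. For a space-time point $p=(x,t)$, write $B_p=B_x(t)$. Let $\mathcal A_{p,\ell}$ be $\mathcal A_{[x-\ell,x+\ell]}$ evolved to time $t$, and let $X_{p,\ell}$ be the conditional expectation of $X$ onto it. An overline denotes the average over $|x|,|t|\le T$.

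**Proposition.** *Let $X$ be odd and Hermitian with $\|X\|\le1$, and define*

$$\mathcal M(\ell)=\nu^{-1}\,\overline{\|B_pX_{p,\ell}\|_2^2} .$$

*For large $R$ and $\ell_0=\lceil R^{1/2}\rceil$, we have $\mathcal M(\ell_0)\le R^{-c/\log\log R}$, uniformly in $X$.*

Oddness is essential, since $X=1$ gives $\mathcal M=1$. The proof is in the End Matter, together with the standard estimates (T1)–(T3) used next.

*Proof of Theorem 1.* Fix $m$ and write $F=F^{(m)}$. For a contact at the point $p'$, Cauchy–Schwarz gives $|\tau(XG_{p'}B_{p'})|\le\sqrt\nu\,\|B_{p'}X_{p',\ell_0}\|_2$. Equation (7) and the Proposition then yield

$$\overline{|\tau(XF_p)|}\le C_m\,\nu\,R^{-c/\log\log R}. \tag{8}$$

For $m'\le m+1$ let $\mathcal X=\sum_{|z|\le VT}e^{-iqz}e_z^{(m')}$, with $V$ a large constant. By the light cone (T1),

$$\langle e^{(m')},F(r)\rangle_q=e^{iqy}\,\tau\big(\mathcal XF_y(r)\big)\qquad(|y|,|r|\le T),$$

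up to an error smaller than any power of $1/R$. By (T3), the Hermitian real and imaginary parts of $\mathcal X$ may be clipped at $\pm\sqrt T\log R$ with a similar error. Clipping preserves oddness. Averaging over $y$ and using (8) and $\nu T^{3/2}\le C$, we find

$$\int_{-T}^T\big|\langle e^{(m')},F(r)\rangle_q\big|\,dr\le C_m\epsilon^4,\qquad \epsilon=R^{-c/\log\log R}, \tag{9}$$

where $c$ has been decreased to absorb the factor $\log R$.

Let $Z_s=\int_0^sF(r)\,dr$. In one entry of $\langle Z_s,Z_s\rangle_q$, replace $Z_s$ by its expression from (6). Each lattice difference costs a factor at most $|q|$. Thus (9) gives $|Z_s|_q^2\le C_m(1+|q|s)\epsilon^4$ for $s\le T$.

Now set $t_E=T/\epsilon$ and split $[0,s]$ into intervals of length at most $T$. The triangle inequality gives

$$|Z_s|_{\kappa/t}\le C_{m,\kappa}\,\epsilon\qquad(0\le s\le t\le t_E). \tag{10}$$

For $\kappa=0$ and $m=2$, this says $|e^{(2)}(s)-e^{(2)}|_0\le C\epsilon$.

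Distinct densities $e^{(m)}_x$ change distinct sets of heights, so they are orthogonal. By (2), any fixed set of spins becomes independent and unbiased as $R\to\infty$. Hence $\chi\to\frac12$ and $|e^{(2)}|_0^2\to\frac12$. Expanding $|e^{(1)}(t)-e^{(1)}|_q^2$ to order $q^2$ and using the continuity equation gives

$$\chi\,\Sigma_E(t)=\Big|\int_0^te^{(2)}(s)\,ds\Big|_0^2 .$$

Equation (4) follows.

For (5), put $\gamma_m(s)=\chi^{-1}\langle e^{(1)},e^{(m)}(st)\rangle_{\kappa/t}$ for $0\le s\le1$. These functions are bounded uniformly in $m$, and $\gamma_0=0$. For each fixed $m\ge1$, Eqs. (6) and (10) give

$$\gamma_m(s)=\delta_{m1}-i\kappa\int_0^s(\gamma_{m+1}+\gamma_{m-1})\,ds'+o(1).$$

Iterating $k$ times leaves a remainder of at most $C(2|\kappa|)^k/k!+o(1)$. The retained terms count walks from 1 to 1 on the positive integers. These are the Catalan numbers, which are the even moments of the semicircle law. ∎

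*Spin dynamics—* Let $C_S(x,t)$ be the connected $\sigma^z$ correlator in a fixed parity sector, and set

$$\Sigma_S(t)=\sum_xx^2\,[C_S(x,t)-C_S(x,0)].$$

**Theorem 2.** *For all $R\ge1$ and all $t$,*

$$0\le\Sigma_S(t)\le\tfrac{16}{3}(R+1)^4 . \tag{11}$$

*In particular, the Drude weight $\lim_{t\to\infty}\Sigma_S/t^2$ and the Green–Kubo coefficient $\lim_{t\to\infty}\Sigma_S/2t$ vanish. As $R\to\infty$, we have $\Sigma_S(t)=2t^2[1+o(1)]$ uniformly in $0<t\le R^2/\log^2R$.*

Reference [1] observed that the magnetization of a region depends only on its boundary fields. The bound (11) is the consequence of that observation for transport.

*Proof.* Let $\tilde h_x$ be $h_x$ minus its mean at the given parity. Then $C_S$ is minus the lattice Laplacian of $\tau(\tilde h_0\tilde h_x(t))$. Summation by parts gives

$$\Sigma_S(t)=|\tilde h(t)-\tilde h|_0^2\le4|\tilde h|_0^2 .$$

The Markov chain (2) has eigenvalues $\cos k\theta/\cos\theta$ for $1\le k\le n$. The function $\tilde h$ is orthogonal to the eigenvectors $k=1$ and $k=n$. The other eigenvalues have modulus at most $r=\cos2\theta/\cos\theta$. Together with (T1), this justifies the summation by parts. Since $1-r\ge6/(n+1)^2$ and $\tau(\tilde h^2)\le(n-1)^2/4$,

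$$|\tilde h|_0^2\le\frac{2\,\tau(\tilde h^2)}{1-r}\le\frac{n^4}{12},$$

which proves (11).

For $t\le T$, Eq. (3) gives

$$|j(t)-j|_0^2=8\int_0^t\big\langle j,(B^+-B^-)(s)\big\rangle_0\,ds\le C\,t\,\nu\sqrt T\log R .$$

The inequality uses the same light-cone restriction and clipping as before. The right side tends to zero for $t\le R^2/\log^2R$. The last claim follows from $\Sigma_S=|\int_0^tj(s)\,ds|_0^2$ and $|j|_0^2=4\chi\to2$. ∎

*Discussion—* In the window $R^2\ll t\le t_E$, spin spreading has saturated while energy still moves at its free velocity. The ratio of the two ends of this window grows faster than any power of $\log R$. The difference comes from symmetry. The force of a wall on the spin current has a fixed sign and accumulates, whereas its force on the energy current is odd and largely cancels.

The spin fronts seen at $R=2$ [1] are compatible with Theorem 2, because $C_S$ takes both signs. They cannot represent a nonzero Drude weight.

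Theorem 1 is asymptotic in $R$ and gives no quantitative prediction at $R=2$. It concerns the uniform amplitudes of Eq. (1), and it controls the profile in Fourier space rather than pointwise. We neither use nor prove non-integrability. A heuristic golden-rule estimate suggests that the true ballistic time is $\nu^{-1}\asymp R^3$. Proving this, and determining energy transport as $t\to\infty$ at fixed $R$, remain open.

## End Matter

*Locality and static estimates—* If two intervals $I,I'$ share at most an endpoint, their algebras commute. By the Markov property, $\mathbb E_I$ then maps $O\in\mathcal A_{I'}$ to a function of the nearest end height of $I$. This function depends only on the diagonal of $O$. We use three further facts.

**(T1) Light cone.** The terms of $H$ have norm at most 1 and act on three heights. The Lieb–Robinson bound [10] therefore gives a velocity $v\ge1$, independent of $R$, such that

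$$\|O(t)-\mathbb E_{[x-r,y+r]}O(t)\|\le C(y-x+1)e^{-r}\|O\|$$

for $O\in\mathcal A_{[x,y]}$ and $r\ge v|t|$. We fix an integer $V\ge v+3$.

**(T2) Conditional variances.** Let $d_y=\min(h_y,n+1-h_y)$, and let $0\le W\in\mathcal A_I$. Let $O$ be a sum, with coefficients in $[-1,1]$, of $N$ operators of one of the types $j_y$, $k_y$ or $\dot d_y$, all supported outside the interior of $I$. Then

$$\tau(WO^2)\le CN\,\tau(W),$$

because cross terms have zero diagonal.

The same bound holds for $O=h_{y+N}-h_y$ when both points lie on one side of $I$. Indeed, the chain has drift $\tan\theta\cot\theta h$, and $(h-h')\tan\theta\cot\theta h\le\tan\theta/\theta\le2$ for all heights $h,h'$. Each step therefore adds at most 5 to the mean square displacement.

**(T3) Tails.** Let $O$ be a sum, with coefficients in $[-1,1]$, of $N$ operators $j_y$ or of $N$ operators $e^{(m)}_y$. Then the spectral projection onto $|O|>s$ has trace at most $C_me^{-c_ms^2/N}$.

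To see this, split $O$ into a bounded number of subsums whose terms overlap only at endpoints. Given those end heights, the terms are commuting, independent, bounded and centered, so Hoeffding's inequality applies.

The same tail bound holds for $h_{y+N}-h_y$ when $N\le R^2$. By (2), the law of these $N$ spins is at most $2(2/\lambda)^N\le C$ times the uniform law.

*Two spacelike separated boxes—* From now on $R$ is large. We omit additive errors smaller than every power of $1/R$. They arise from (T1) and (T3) and are only ever multiplied by powers of $R$.

Fix $R^{1/2}\le\ell\le R^{3/4}$ and put $L=\ell\lceil\log^2R\rceil$, so that $L\le R^{4/5}$. Define

$$b=\{(x,t):|x|\le L,\ 0\le t\le L\},\qquad I=[-VL,VL].$$

Let $b'$ and $I'$ be their translates by $5VL$, and let $I''=[-VL,6VL]$. The symbol $\int_b$ denotes a sum over $x$ and an integral over $t$. By (T1), up to omitted errors in operator norm,

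$$\mathcal A_{p,\ell}\subset\mathcal A_I\subset\mathcal A_{I''}\subset\mathcal A_{p,8VL}\qquad(p\in b). \tag{12}$$

The same holds for $p\in b'$ with $I'$ in place of $I$. Define

$$\mu=\mathbb E_I\int_bB_p,\qquad\rho=\min(\mu/\sqrt L,\,1),$$

and define $\mu',\rho'$ likewise from $b',I'$. These operators are positive and even. The primed ones commute with the unprimed ones.

We will use (3) in the following form. Let $w_y$ equal 1 on a plateau of length $O(L)$ and fall linearly to 0 over $L$ sites on each side. Then $A=\sum_yw_yj_y$ satisfies

$$\dot A=\Phi-4\sum_yw_y(B_y^+-B_y^-),\qquad\Phi=\sum_y(w_y-w_{y+1})\Pi_y . \tag{13}$$

The flux $\Phi$ is supported on the slopes. If they lie outside the support of $W\ge0$, then (T2) gives $\tau(W\Phi^2)\le C\tau(W)/L$.

To distinguish the two walls, choose $z$ in the plateau and put $\xi=(2h_z-n-1)/(n-1)$. Heights in the window differ by $O(L)$. Hence, wherever $w_y\neq0$,

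$$\|\xi\|\le1,\qquad\|\dot\xi\|\le C/R,\qquad\xi(B_y^+-B_y^-)=[1-O(L/R)]\,B_y . \tag{14}$$

*A second contact—* Given a contact in $b$, the box $b'$ has a probability of order one of containing $\sqrt L$ contacts, up to a constant factor.

**Lemma 1.** *If $p\in b$, $W\in\mathcal A_{p,\ell}$ and $0\le W\le B_p$, then $\tau(W\rho')\ge c\,\tau(W)$.*

*Proof.* Write $p=(x,t)$. For $0\le s\le L$, (T1) places $W(-s)$ in $\mathcal A_I$. Thus (T2) applies at all these times to operators to the right of $I$.

Let $\bar d$ be the mean of $d_y$ over $2VL\le y<2VL+L$. Since $W\le B_p$, (T3) lets us discard the event $d_{x+\ell}(t)>\sqrt L$. Then (T2) gives $\tau(W\bar d(t)^2)\le CL\,\tau(W)$. It also bounds the mean square of $d\bar d/ds$ under $W$ by $C\tau(W)/L$. Integrating in time, we obtain

$$\tau\big(W\bar d(s)^2\big)\le CL\,\tau(W)\qquad(0\le s\le L).$$

So at each time $s$, at least half of the weight lies on paths with $d_y\le C\sqrt L$ somewhere in this window.

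Start the chain at the first such $y$, at depth $d$. Let $N+d$ be odd and at most $n$. By the ballot formula, the probability of being at the nearer wall $N$ steps later is

$$\frac{\varphi_1}{\varphi_d}\,\lambda^{-N}\,\frac d{N+1}\binom{N+1}{(N+1+d)/2}.$$

For $N\asymp L$ this is at least $cL^{-3/2}$, by Stirling's formula and the bounds $\varphi_d\le d\varphi_1$ and $\lambda\le2$. The next two steps produce a contact with probability $\lambda^{-2}\ge\frac14$. Summing over $b'$ gives

$$\tau(W\mu')\ge c\sqrt L\,\tau(W). \tag{15}$$

For the second moment, take the plateau to be the spatial range of $b'$. Differentiate the anticommutator $\{\xi,A\}$ and use (13) and (14). This gives $0\le4\mu'\le\mathbb E_{I'}\mathcal Z$, where

$$\mathcal Z=\{\xi,A\}(0)-\{\xi,A\}(L)+\int_0^L\big(\{\dot\xi,A\}+\{\xi,\Phi\}\big)(s)\,ds .$$

Since $W$ commutes with $\mathcal A_{I'}$, the functional $\tau(W\,\cdot)$ is a trace on that algebra. Its 2-norm is therefore monotone on positive operators. By (T2) and (14), each term of $\mathcal Z$ has 2-norm at most $C\sqrt{L\,\tau(W)}$. Hence $\tau(W\mu'^2)\le CL\,\tau(W)$.

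The lemma follows from this bound, (15), and the inequality $\min(z,1)\ge\eta z-\eta^2z^2$ with a small constant $\eta$. ∎

*A positive commutator—* Contacts change the current monotonically, so only a limited number can occur while it is small. We make this precise with the positive-commutator method of Putnam and Kato [11]. Take the plateau $[-8VL,8VL]$. For a constant $K\ge1$ put

$$a=\frac A{K\sqrt L},\qquad g=(1+ia)^{-1},$$

and write $g_p=g(t)$ for $p=(x,t)$.

**Lemma 2.** *If $\Psi\in\mathcal A_{I''}$ and $\|\Psi\|\le1$, then*

$$\int_b\|g_pB_p\Psi\|_2^2\le C_K\big(\sqrt L\,\|\Psi\|_2^2+\nu L^2R^{-1/5}\big).$$

*Proof.* We have $g^\dagger g=\frac12\int e^{-|s|}e^{isa}\,ds$. Duhamel's formula gives $\frac d{dt}\arctan a=\mathcal D(\dot a)$, where

$$\mathcal D(O)=\frac12\int ds\,e^{-|s|}\int_0^1dr\;e^{isra}\,O\,e^{is(1-r)a}.$$

In both operator norm and trace norm, $\mathcal D(O)$ differs from $g^\dagger gO$ and from $Og^\dagger g$ by at most the corresponding norm of $[a,O]$. Locality gives

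$$\|[a,\Phi]\|\le CL^{-1/2},\qquad\|[a,B_y^\pm]\|_1\le C\nu L^{-1/2}.$$

For $0\le t\le L$, the slopes lie outside the support of $\Psi(-t)$. Therefore

$$\|\mathcal D(\Phi)(t)\,\Psi\|_2\le CL^{-1/2}\|\Psi\|_2 .$$

The commutator bound and (14) also give

$$\big\|\xi\,\mathcal D(B_y^+-B_y^-)-B_yg^\dagger gB_y\big\|_1\le C\nu\,(L^{-1/2}+L/R)\le C\nu R^{-1/5}.$$

Let $f(t)=\operatorname{Re}\tau\big(\Psi^\dagger\xi(t)\arctan a(t)\,\Psi\big)$, so that $|f|\le2\|\Psi\|_2^2$. Inserting (13) and the last two estimates, we find

$$4\sum_yw_y\|g(t)B_y(t)\Psi\|_2^2\le-K\sqrt L\,\dot f+C_KL^{-1/2}\|\Psi\|_2^2+C\nu LR^{-1/5}.$$

The contribution of $\dot\xi$ is included in the middle term, since $\sqrt L/R\le L^{-1/2}$. Integrate over $0\le t\le L$. ∎

*Proof of the Proposition—* The operator $B_pX_{p,\ell}$ is the orthogonal projection of $B_pX$ onto $\mathcal A_{p,\ell}$. Hence $\mathcal M$ is nondecreasing and at most 1. Put

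$$\Psi_p=B_pX_{p,\ell},\qquad\delta_p=\|B_pX_{p,8VL}-\Psi_p\|_2 .$$

By Pythagoras, $\overline{\delta_p^2}=\nu\,[\mathcal M(8VL)-\mathcal M(\ell)]$. We will bound $\mathcal M(\ell)$ by this increment and then iterate, as in Widman's hole-filling argument [12].

*Step 1: common approximations.* Let $Y$, $Y'$ and $Y''$ be the conditional expectations of $X$ onto $\mathcal A_I$, $\mathcal A_{I'}$ and $\mathcal A_{I''}$. Apply the contractions $\mathbb E_I$ and $\mathbb E_{I''}$ to $B_pX_{p,8VL}-\Psi_p$. By (12),

$$\|B_pY-\Psi_p\|_2\le\delta_p,\qquad\|B_pY''-\Psi_p\|_2\le\delta_p\qquad(p\in b). \tag{16}$$

The same holds for $p\in b'$ with $Y'$ in place of $Y$.

The approximate inclusions suffice here. For example, $\Delta=\mathbb E_I(X-X_{p,8VL})$ satisfies $\|\Delta\|_2^2=\tau[\Delta(X-X_{p,8VL})]$. This is negligible, because $\Delta$ lies in $\mathcal A_{p,8VL}$ up to an omitted error.

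*Step 2: cancellation between the boxes.* The operator $\mathbb E_I(\rho'Y')$ is even and central in $\mathcal A_I$. Since $Y$ is odd and $\rho$ is even, it follows that $\tau(Y\rho\rho'Y')=0$. Therefore

$$\tau(Y\rho\rho'Y)\le\|\sqrt{\rho\rho'}\,(Y-Y')\|_2^2\le2\|\sqrt\rho\,(Y-Y'')\|_2^2+2\|\sqrt{\rho'}\,(Y'-Y'')\|_2^2 .$$

Using $\sqrt L\rho\le\mu$, $\sqrt L\rho'\le\mu'$ and (16), we get

$$\sqrt L\;\tau(Y\rho\rho'Y)\le8\int_{b\cup b'}\delta_p^2 . \tag{17}$$

*Step 3: a lower bound on the same quantity.* Let $p=(x,t)\in b$. Split $A(t)$ into the terms with $|y-x|\le\ell$ and the rest. By (T3), the first part can be clipped at $\pm\sqrt L$. The second part obeys (T2). Thus $\|A(t)\Psi_p\|_2\le C\sqrt L\,\|\Psi_p\|_2$, and so

$$\|(1-g_p)\Psi_p\|_2\le(C/K)\,\|\Psi_p\|_2 .$$

The operator $\Psi_p$ commutes with $\rho'$. Lemma 1 with $W=\Psi_p\Psi_p^\dagger$ therefore gives $\|\Psi_p\sqrt{\rho'}\|_2\ge c\|\Psi_p\|_2$. Fix $K$ large enough that $C/K\le c/2$, and put $\Psi=Y\sqrt{\rho'}$. Then (16) yields

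$$\tfrac c2\|\Psi_p\|_2\le\|g_p\Psi_p\sqrt{\rho'}\|_2\le\|g_pB_p\Psi\|_2+\delta_p . \tag{18}$$

Let $Q$ be the spectral projection onto $\mu>\sqrt L$. Since $\|g_p\|\le1$ and $(1-Q)\mu\le\sqrt L\rho$,

$$\int_b\|g_pB_p(1-Q)\Psi\|_2^2\le\sqrt L\;\tau(\Psi^\dagger\rho\Psi).$$

For $Q\Psi$ we use Lemma 2 together with $Q\le\rho$. Adding the two bounds gives

$$\int_b\|g_pB_p\Psi\|_2^2\le C\sqrt L\;\tau(\Psi^\dagger\rho\Psi)+C\nu L^2R^{-1/5}.$$

Finally, $\tau(\Psi^\dagger\rho\Psi)=\tau(Y\rho\rho'Y)$. Combining this with (17) and (18), we obtain

$$\int_b\|\Psi_p\|_2^2\le C\int_{b\cup b'}\delta_p^2+C\nu L^2R^{-1/5}. \tag{19}$$

*Step 4: iteration.* Average (19) over the space-time translates of $X$ by $|x|,|t|\le T$. Both integrands are at most $\nu$. Shifting the averaging region by $O(L)$ therefore changes their averages by only $O(\nu L/T)$. Dividing by $\nu L^2$ gives

$$\mathcal M(\ell)\le C\,[\mathcal M(8VL)-\mathcal M(\ell)]+CR^{-1/5}.$$

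With $\vartheta=C/(C+1)<1$, this implies

$$\mathcal M(\ell)\le\vartheta\,\mathcal M\big(8V\lceil\log^2R\rceil\,\ell\big)+R^{-1/5}.$$

Starting from $\ell_0$, we can apply this inequality $k\ge c\log R/\log\log R$ times before $\ell$ exceeds $R^{3/4}$. Since $\mathcal M\le1$,

$$\mathcal M(\ell_0)\le\vartheta^k+\frac{R^{-1/5}}{1-\vartheta}\le R^{-c/\log\log R}$$

for a suitably small $c>0$. ∎
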